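# The Identification Capacity of Wiretap Channels Under Effective Secrecy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider identification over a discrete memoryless wiretap channel when the adversary's observation must resemble a prescribed i.i.d. sequence whichever message is sent, a requirement known as effective secrecy or stealth. The best known bounds on the capacity of this model can differ by a factor close to two. We prove that the lower bound is the capacity whenever stealthy message transmission at a positive rate is possible. The converse holds for every channel. With relative entropy, it holds at every error level $\epsilon<1$. With variational distance $\delta$, it holds when $\epsilon+\delta<1$, whereas stealth costs nothing when $\epsilon+\delta>1$. The proof combines an expurgation argument with a new packing theorem, which extracts approximate common randomness from any doubly exponential family of distinguishable output distributions.

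## I. Introduction

Information-theoretic security traditionally protects the content of a message, but one may also wish to hide that a message is being sent. In covert communication, the adversary expects silence and the throughput typically obeys a square-root law [1]. In stealthy communication, the adversary expects a prescribed random process, which the transmitter imitates, and positive rates are possible [2]. Either requirement can be imposed on identification [3], in which the receiver only tests whether a message of its choice was sent and the number of messages grows as $\exp(e^{nR})$.

Identification is well understood under secrecy alone [4] and under covertness over binary-input channels [5]. Stealthy identification was introduced by Ibrahim, Ferrara, and Deppe [6]. The best bounds, due to Rosenberger *et al.* [7], place its capacity between $\max I(U;Y)$ and $\max I(X;Y)$. Both maxima run over the Markov chains $U-X-YZ$ that induce the prescribed distribution at the adversary and satisfy $I(U;Y)\ge I(U;Z)$. The bounds meet when $U=X$ is optimal. The general case was left open in [7] and, to our knowledge, has remained so. The obstacle is that identification converses count output distributions through channel resolvability [8], which yields $I(X;Y)$ and produces no auxiliary variable.

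The present paper closes this gap. Its results are the following.

- With *relative entropy*, we prove that $\max I(U;Y)$ is an upper bound for every channel, every error level, and every stealth level. It is the capacity as soon as one such $U$ satisfies $I(U;Y)>I(U;Z)$ (Theorem 1).
- With *variational distance*, we obtain the same result when $\epsilon+\delta<1$, and we show that this threshold is sharp (Theorem 2).
- We show that any family of $\exp(e^{nR})$ distinguishable inputs gives rise to about $nR$ nats of approximate common randomness, under an input distribution that is close to a mixture of the family (Theorem 4).

Tahmasbi and Bloch [9] showed how to reconcile a constraint on the adversary's output with expurgation. In their achievability proof, McDiarmid's inequality makes doubly exponentially many subcodes good for resolvability at once (see also [10]). In their converse, the covertness constraint is turned into a property of individual codewords, namely low weight, which holds on a large subcode. We use the first idea to protect all identification messages simultaneously. Our expurgation resembles the second, with a likelihood-ratio condition in place of the weight, and gives a form of stealth that survives mixing and conditioning.

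The packing theorem requires different tools. The link between identification and common randomness is a classical theme [11]. One half of our proof approximates a distribution by a mixture of simple ones, in the spirit of Eldan [12] and Austin [13]. It borrows Moreau smoothing of Langevin dynamics [14] and the notion of local stationarity [15]. The other half adapts the spectral argument of Arora, Barak, and Steurer [16], followed by a change of measure as in [17].

Section II presents the model and the main results. Section III develops the arguments that do not depend on the stealth metric, and Section IV applies them to the two metrics. Section V lists the questions that remain.

## II. Model and main results

### A. Notation

Logarithms are natural, and boldface letters denote sequences of length $n$. We write $\mathbb D$ for relative entropy, $\mathbb V$ for variational distance (half the $\ell_1$ distance), and $\mathsf W_2$ for the quadratic Wasserstein distance. A relative entropy between conditional distributions is averaged over the conditioning variables under the first distribution. The distance $\bar d(P,Q)$ is the least expected fraction of differing coordinates over all couplings of $P$ and $Q$. For the channel alphabets $\mathcal X,\mathcal Y,\mathcal Z$, we set $\psi(\theta)\triangleq \mathbb H_b(\theta)+\theta\log(|\mathcal X|+|\mathcal Y|+|\mathcal Z|)$, where $\mathbb H_b$ is the binary entropy.

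We use five standard facts, in which $i(K;V)$ denotes the information density.

- **(F1)** If $\mathbf A$ and $\mathbf B$ differ in an expected fraction at most $\theta\le1/2$ of their coordinates, then $H(\mathbf A|\mathbf B)\le n\psi(\theta)$. This is Fano's inequality, and $\psi$ covers every alphabet to which we apply it.
- **(F2)** If $Q$ is a product distribution, then $\bar d(P,Q)\le\sqrt{\mathbb D(P\|Q)/(2n)}$ [18].
- **(F3)** For $r>0$, $P\{\log(P/Q)>r\}\le(\mathbb D(P\|Q)+1)/r$. This is Markov's inequality, since the negative part of $\log(P/Q)$ has mean at most one.
- **(F4)** If $K_1,\dots,K_L$ are i.i.d. copies of $K$, then [19]
$$\mathbb E\,\mathbb V\Big(\frac1L\sum_{j} P_{V|K=K_j},P_V\Big)\le\mathbb P\{i(K;V)>r\}+\frac12\sqrt{e^r/L}.$$
- **(F5)** If the event $\{i(K;V)>r\}$ has probability $p>0$, then $I(K;V)\ge r+\log p$ after conditioning on it. Indeed, conditioning multiplies the joint density on the event by $1/p$, and each marginal by at most $1/p$.

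### B. Model and main results

A transmitter is connected to a receiver and to an adversary by discrete memoryless channels $W_Y$ and $W_Z$ with the same input alphabet $\mathcal X$. The adversary expects the distribution $Q_0^{\otimes n}$. We assume that $Q_0=P_0W_Z$ for some input distribution $P_0$. There is no secret key.

**Definition 1.** A code with $N$ messages consists of distributions $E_1,\dots,E_N$ on $\mathcal X^n$ and sets $\mathcal D_1,\dots,\mathcal D_N\subset\mathcal Y^n$. Let $\widehat P^Y_m\triangleq E_mW_Y^{\otimes n}$ and $\widehat P^Z_m\triangleq E_mW_Z^{\otimes n}$. The code is *$\epsilon$-reliable* if
$$\widehat P^Y_m(\mathcal D_m^c)+\widehat P^Y_{m'}(\mathcal D_m)\le\epsilon\qquad\text{for all }m\ne m'.\tag{1}$$
An $\epsilon$-reliable code is

- an $(N,n,\epsilon,\delta)_D$ code if $\max_m\mathbb D(\widehat P^Z_m\|Q_0^{\otimes n})\le\delta$;
- an $(N,n,\epsilon,\delta)_V$ code if $\max_m\mathbb V(\widehat P^Z_m,Q_0^{\otimes n})\le\delta$.

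The largest sizes of such codes are $N_D^*(n,\epsilon,\delta)$ and $N_V^*(n,\epsilon,\delta)$.

**Remark 1.** Condition (1) bounds the sum of the probabilities of missed and false identification. The capacity studied in [6], [7] is therefore the one associated with $N_D^*$ when $\epsilon$ and $\delta$ are arbitrarily small.

Call a distribution $P_{UX}$, with $U-X-YZ$, *admissible* if $P_XW_Z=Q_0$ and $I(U;Y)\ge I(U;Z)$. Call it *strictly admissible* if the inequality is strict. A strictly admissible distribution exists exactly when the effective secrecy capacity for message transmission is positive [2]. Define
$$C^*\triangleq\max_{P_{UX}\text{ admissible}}I(U;Y).$$
By the support lemma [20, Ch. 15], it suffices to take $|\mathcal U|\le|\mathcal X|+1$.

**Theorem 1.** *For $\epsilon\in(0,1)$ and $\delta>0$,*
$$\limsup_{n\to\infty}\frac1n\log\log N_D^*(n,\epsilon,\delta)\le C^*.\tag{2}$$
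*If a strictly admissible distribution exists, the limit exists and equals $C^*$. If none exists and $P_0$ can be chosen with full support, then $N_D^*(n,\epsilon,\delta)=1$ whenever $\epsilon+\sqrt{2\delta}<1$.*

**Theorem 2.** *Let $\epsilon,\delta\in(0,1)$. If $\epsilon+\delta<1$, then*
$$\limsup_{n\to\infty}\frac1n\log\log N_V^*(n,\epsilon,\delta)\le C^*,$$
*and the limit equals $C^*$ if a strictly admissible distribution exists. If $\epsilon+\delta>1$ and $C_Y\triangleq\max_{P_X}I(X;Y)>0$, the limit equals $C_Y$.*

**Remark 2.** The achievability of $C^*$ is due to [6], [7], where it is stated without strict admissibility. Some such condition is needed. If $Y=Z$, then $C^*$ can be positive, although the receiver can do no more than the adversary.

We illustrate the results with the example of [7], measuring information in bits. The input is a pair of bits $(X_1,X_2)$. The receiver sees each bit through an erasure channel with erasure probability $p\in(1/2,1)$, the adversary sees $Z=X_2$, and $Q_0$ is uniform. The upper bound of [7] is $2(1-p)$. Conditioning on the erasure pattern gives
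$$I(U;Y)\le2(1-p)-(1-p)H(X_2|U)=(1-p)\big(1+I(U;Z)\big).$$
Admissibility thus forces $I(U;Y)\le(1-p)/p$. Equality holds for independent uniform bits and $U=(X_1,U_2)$, where $U_2$ is a noisy copy of $X_2$ with $I(U_2;X_2)=(1-p)/p$. The choice $U=X_1$ is strictly admissible, so the capacity is $(1-p)/p$. For the value $p=0.6866$ used in [7], it is $0.456$ bits, against the earlier upper bound of $0.627$ bits.

The converse has three steps. We first expurgate each encoder so that stealth persists under mixing and under changes of measure of small rate. The packing theorem then provides a variable $K$ such that $I(K;\mathbf Y)$ is almost $nR$ or more, and almost $I(K;\mathbf X)$. The second property essentially gives $I(K;\mathbf Y)\ge I(K;\mathbf Z)$, and single-letterization turns $K$ into $U$.

## III. Stealthy identification with a generic metric

### A. Achievability analysis

We include a short achievability proof that serves both metrics. It combines the tag construction of [21] with the concentration argument of [9, Lemma 2].

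**Theorem 3.** *Suppose that a strictly admissible distribution exists, and let $0<R<C^*$. For $n$ large enough, there is a $(4/n)$-reliable code with $N\ge\exp(e^{nR})$ such that, for all $m$,*
$$\widehat P^Z_m\ll Q_0^{\otimes n}\qquad\text{and}\qquad\mathbb V(\widehat P^Z_m,Q_0^{\otimes n})\le2n^{-2}.$$

*Proof.* Mix an optimal admissible distribution with a small weight of a strictly admissible one, and include the mixing variable in $U$. This variable is independent of $Z$, so the result is strictly admissible, and $I(U;Y)>R$ if the weight is small enough. Choose $R'$ with $\max\{R,I(U;Z)\}<R'<I(U;Y)$. Set $L=\lceil e^{nR'}\rceil$ and $N=\lceil\exp(e^{nR})\rceil$.

Two independent uniformly random functions from $\{1,\dots,L\}$ to $\{1,\dots,n\}$ agree on more than $2L/n$ points with probability at most $e^{-2L/n^2}$. By a union bound, we can fix functions $h_1,\dots,h_N$, any two of which agree on at most $2L/n$ points.

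Draw codewords $\mathbf u_{kj}$, for $k\le L$ and $j\le n$, independently from $P_U^{\otimes n}$. To send $m$, choose $k$ uniformly and pass $\mathbf u_{k,h_m(k)}$ through $P_{X|U}^{\otimes n}$. The receiver decodes $(\hat k,\hat\jmath)$ and accepts $m$ if $\hat\jmath=h_m(\hat k)$.

The expected decoding error, averaged over $(k,j)$, is exponentially small. With probability tending to one it is therefore at most $n^{-2}$. In that case the decoding error is at most $1/n$ for every $m$, and (1) holds with $\epsilon=4/n$.

For fixed $m$, the $L$ codewords in use are i.i.d., so $\mathbb E\,\mathbb V(\widehat P^Z_m,Q_0^{\otimes n})$ is exponentially small by (F4). Changing one codeword changes this distance by at most $1/L$. By McDiarmid's inequality, the distance exceeds $2n^{-2}$ with probability at most $e^{-2L/n^4}$. A union bound over the $N$ messages completes the proof. Absolute continuity holds because only letters in the support of $P_X$ are sent. ∎

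### B. From packings to common randomness

Throughout this subsection, $W$ is a discrete memoryless channel from $\mathcal X$ to $\mathcal Y$.

**Theorem 4.** *Let $R>0$ and $c,\eta\in(0,1)$, and let $n$ be large enough. Let $\mathcal Q$ be a convex set of distributions on $\mathcal X^n$ that contains at least $\exp(e^{nR})$ members whose outputs through $W^{\otimes n}$ are pairwise at variational distance at least $c$. Then there exist $Q\in\mathcal Q$ and a Markov chain $K-\mathbf X-\mathbf Y$, with $K$ finite and $P_{\mathbf Y|\mathbf X}=W^{\otimes n}$, such that*
$$\mathbb D(P_{\mathbf X}\|Q)\le\eta n,\qquad I(K;\mathbf Y)\ge\max\{nR,\,I(K;\mathbf X)\}-\eta n.\tag{3}$$

The proof uses a channel slightly better than $W$. Let $\mathcal S$ be the disjoint union of $\mathcal X$ and $\mathcal Y$, and let $\tau\in(0,1)$. The channel $G$ from $\mathcal X$ to $\mathcal S$ reveals its input with probability $\tau$ and otherwise applies $W$. The channel $G'$ from $\mathcal S$ to $\mathcal Y$ leaves the letters of $\mathcal Y$ unchanged and applies $W$ to the letters of $\mathcal X$. Thus $GG'=W$.

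**Definition 2.** A triple $(K,\mathbf X,\mathbf S)$ with $K$ finite is an *$(R,\kappa)$-witness* for $Q$ if
$$\mathbb D(P_{\mathbf X}\|Q)\le\kappa n,\qquad\mathbb D(P_{\mathbf S|\mathbf XK}\|G^{\otimes n})\le\kappa n,\qquad I(K;\mathbf S)\ge\max\{nR,I(K;\mathbf X)\}-\kappa n.$$

Lemma 1 shows that an input without a witness has an output with a short approximate description. Lemma 2 handles many inputs that share the same description.

**Lemma 1.** *Fix $\tau,\theta,\kappa\in(0,1)$ and $R>0$. There is a constant $C$ such that, for $n$ large enough, some family $\mathcal F$ of distributions on $\mathcal S^n$ with $\log|\mathcal F|\le n^Ce^{nR}$ has the following property. Every $Q$ on $\mathcal X^n$ either has an $(R,\kappa)$-witness or is such that $QG^{\otimes n}$ is within $\bar d$-distance $\theta$ of a member of $\mathcal F$.*

*Proof.* Set $\gamma=\theta/4$, $a^2=12(|\mathcal S|+2)/\theta$, and $d=n|\mathcal S|$. For a constant $T\ge1$ chosen at the end, set
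$$\lambda=\frac1{a^2T},\qquad b=\lambda a^2n=\frac nT.$$

*Step 1: Gaussian embedding and smoothing.* Let $\xi(\mathbf s)\in\mathbb R^d$ be the concatenation of the vectors $ae_{s_1},\dots,ae_{s_n}$, where $(e_s)$ is the standard basis of $\mathbb R^{|\mathcal S|}$. Then $|\xi(\mathbf s)|^2=a^2n$. Let $P^0$ be the distribution of $(\mathbf X,\mathbf S,V)$ when $\mathbf X\sim Q$, $\mathbf S$ is its output through $G^{\otimes n}$, and $V=\xi(\mathbf S)+\Gamma$ with $\Gamma$ an independent standard Gaussian vector.

Let $\varphi$ be the standard Gaussian density. Under $P^0$, the vector $V$ has density $p=\varphi e^F$, and its density given $\mathbf X=\mathbf x$ is $g_{\mathbf x}=\varphi e^{F_{\mathbf x}}$. Here
$$F(v)=\log\mathbb E\exp\big(\langle\xi(\mathbf S),v\rangle-a^2n/2\big),$$
and $F_{\mathbf x}$ is the same expression conditioned on $\mathbf X=\mathbf x$. The gradients and Hessians of these functions are posterior means and covariances of $\xi(\mathbf S)$. Hence $F$ is convex, and $|\nabla F|,|\nabla F_{\mathbf x}|\le a\sqrt n$. Since $g_{\mathbf x}$ is a product over the $n$ blocks, we also have $0\preceq\nabla^2F_{\mathbf x}\preceq a^2I$.

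Define the Moreau envelope
$$F_\lambda(v)\triangleq\min_w\Big\{F(w)+\frac{|v-w|^2}{2\lambda}\Big\}.$$
The minimizer $w=w(v)$ solves $w+\lambda\nabla F(w)=v$ and is smooth in $v$. Write $\Sigma=\nabla^2F(w)$ and $\bar\xi(v)=\nabla F(w)=\nabla F_\lambda(v)$. The Jacobians are
$$Dw=(I+\lambda\Sigma)^{-1},\qquad D\bar\xi=\Sigma\,Dw,\qquad 0\preceq D\bar\xi\preceq I/\lambda.\tag{4}$$
The gradient bound gives $|w-v|\le\lambda a\sqrt n$ and $0\le F-F_\lambda\le b/2$. Consequently, the probability density $\mu\propto\varphi e^{F_\lambda}$ satisfies
$$|\log(p/\mu)|\le b/2.\tag{5}$$

*Step 2: a diffusion.* Draw $K\sim QG^{\otimes n}$, start from $V_0=\xi(K)+\Gamma$, and run
$$dV_t=\big(\bar\xi(V_t)-V_t\big)\,dt+\sqrt2\,dB_t,\tag{6}$$
where $B$ is a standard Brownian motion. The drift is $\nabla\log\mu$, which is smooth and Lipschitz. For such a diffusion, started from any $\nu_0$ with finite second moment and $\mathbb D(\nu_0\|\mu)<\infty$, the distributions $\nu_t$ satisfy [22, Ch. 10–11]
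$$\mathbb D(\nu_0\|\mu)-\mathbb D(\nu_t\|\mu)=\int_0^t\!\!\int\Big|\nabla\log\frac{\nu_s}\mu\Big|^2d\nu_s\,ds,\qquad\mathsf W_2^2(\nu_0,\nu_t)\le t\,\mathbb D(\nu_0\|\mu).\tag{7}$$

Let $\rho_t$ be the density of $V_t$, so that $\rho_0=p$, and let $\rho_t^k$ be its density given $K=k$. By (5) and (7), for $t\le T$,
$$\mathsf W_2^2(p,\rho_t)\le n,\qquad\mathbb D(\rho_t\|p)\le b.\tag{8}$$
Moreover, $\mathbb E\,\mathbb D(\rho_0^K\|\mu)=I(K;V_0)+\mathbb D(p\|\mu)\le n\log|\mathcal S|+b$. By (7), we can fix $t\in(0,T]$ such that $V\triangleq V_t$ and $\sigma\triangleq\nabla\log(\rho_t^K/\mu)(V)$ satisfy
$$\Phi\triangleq\mathbb E|\sigma|^2\le\frac{n\log|\mathcal S|+b}T.\tag{9}$$
We distinguish two cases according to the probability of $\mathcal E\triangleq\{i(K;V)>nR\}$.

*Step 3: the case $\mathbb P(\mathcal E)<\gamma$.* By (F4), $\rho_t$ is within variational distance $2\gamma$ of a uniform mixture of $L=\lceil e^{nR}/\gamma^2\rceil$ densities $\rho_t^k$. Lemma 3 in Appendix A provides a family $\mathcal G$, independent of $Q$, $k$, and $t$, with $\log|\mathcal G|\le n^{O(1)}$, such that each $\rho_t^k$ is within $\mathsf W_2$-distance $\sqrt n$ of a member of $\mathcal G$. Let $\mathcal F$ consist of the distributions obtained by drawing from a uniform mixture of $L$ members of $\mathcal G$ and rounding each block to a nearest $ae_s$. This family has the required size.

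Gluing the couplings gives vectors $V_0,V',V'',\widehat V$ such that
$$\mathbb E|V_0-V'|^2\le n,\qquad\mathbb P(V'\ne V'')\le2\gamma,\qquad\mathbb E|V''-\widehat V|^2\le n,$$
and the rounding of $\widehat V$ has its distribution in $\mathcal F$. The rounding can differ from $K$ in a block only if $\widehat V-\xi(K)$ has norm at least $a/\sqrt2$ in that block. The expected fraction of such blocks is at most
$$2\gamma+\frac2{a^2n}\cdot3(d+2n)=\theta.$$
This is the second alternative of the lemma.

*Step 4: reattaching the channel input.* Given $(K,V)$, draw $(\mathbf X,\mathbf S)$ from the $P^0$-posterior evaluated at $w=w(V)$, that is, with probability
$$Q(\mathbf x)\,G^{\otimes n}(\mathbf s|\mathbf x)\exp\big(\langle\xi(\mathbf s),w\rangle-a^2n/2-F(w)\big).$$
Call the resulting joint distribution $P$. Under $P$, we have the Markov chain $K-V-(\mathbf X,\mathbf S)$ and $\mathbb E[\xi(\mathbf S)|V]=\bar\xi(V)$. Replacing $w$ by $V$ changes each of $\langle\xi(\mathbf s),\cdot\rangle$, $F$, and $F_{\mathbf x}$ by at most $b$. Together with (8), this gives
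$$\mathbb D(P_{\mathbf{XS}V}\|P^0)\le3b,\qquad\mathbb D(P_{\mathbf S|\mathbf XVK}\|P^0_{\mathbf S|\mathbf XV})\le2b.\tag{10}$$

We now show that, given $(\mathbf X,K)$, the distribution of $V$ is close to $g_{\mathbf X}$. Under $P^0$, the variable $\langle\xi(\mathbf S),V-\xi(\mathbf S)\rangle$ is centered Gaussian with variance $a^2n$. By (10) and the Donsker–Varadhan inequality, its mean under $P$ is at most $a\sqrt{6nb}$ in absolute value. Hence
$$a^2n-\mathbb E\langle\bar\xi,V\rangle\le a^2n\sqrt{6\lambda}.\tag{11}$$
Since $\nabla\log\rho_t^K=\sigma+\bar\xi-V$ is integrable, and $\bar\xi$ and $D\bar\xi$ are bounded, integration by parts gives
$$\mathbb E\operatorname{tr}(\Sigma\,Dw)=\mathbb E\operatorname{div}\bar\xi=\mathbb E\langle\bar\xi,V\rangle-\mathbb E|\bar\xi|^2-\mathbb E\langle\bar\xi,\sigma\rangle.$$
On the other hand, $\operatorname{tr}\Sigma=a^2n-|\bar\xi|^2$. Subtracting and using (11), we obtain
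$$\mathbb E\operatorname{tr}\big(\Sigma(I-Dw)\big)\le a^2n\sqrt{6\lambda}+a\sqrt{n\Phi}.\tag{12}$$

The density of $V$ given $(\mathbf X,K)=(\mathbf x,k)$ is proportional to $\rho_t^k(v)\,e^{F_{\mathbf x}(w(v))-F(w(v))}$. The gradient of its log-ratio with $g_{\mathbf x}$ is
$$\sigma-(I-Dw)\big(\nabla F_{\mathbf x}(w)-\bar\xi\big)+\big(\nabla F_{\mathbf x}(w)-\nabla F_{\mathbf x}(v)\big).\tag{13}$$
Given $V$, the vector $\nabla F_{\mathbf X}(w)=\mathbb E[\xi(\mathbf S)|\mathbf X,V]$ has mean $\bar\xi$ and covariance at most $\Sigma$. By (4), the matrix $I-Dw$ commutes with $\Sigma$ and lies between $0$ and $I$. The mean square of the second term in (13) is therefore bounded by (12). The third term has norm at most $\lambda a^3\sqrt n$.

A compactly supported distribution convolved with a Gaussian satisfies a logarithmic Sobolev inequality [23], and this inequality tensorizes. Thus
$$\mathbb D(\nu\|g_{\mathbf x})\le C_a\int|\nabla\log(\nu/g_{\mathbf x})|^2\,d\nu$$
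for all smooth densities $\nu$, where $C_a$ depends only on $a$ and $G$. Combining this with (10) and (13),
$$\mathbb D(P_{\mathbf SV|\mathbf XK}\|P^0_{\mathbf SV|\mathbf X})\le2b+3C_a\Big(\Phi+a^2n\sqrt{6\lambda}+a\sqrt{n\Phi}+\lambda^2a^6n\Big)\le n\,\omega_T.\tag{14}$$
By (9), we may take $\omega_T$ independent of $n$ and $Q$, with $\omega_T\to0$ as $T\to\infty$.

*Step 5: the case $\mathbb P(\mathcal E)\ge\gamma$.* Condition $P$ on $\mathcal E$. This preserves the Markov chain $K-V-(\mathbf X,\mathbf S)$. A relative entropy equal to $D$ before conditioning is at most $(D+\log2)/\gamma$ afterwards, because revealing the indicator of $\mathcal E$ increases its average by at most $\log 2$.

Choose $T$ so large that, for large $n$, both $\mathbb D(P_{\mathbf X}\|Q)$ and the left-hand side of (14) are at most $\kappa n/2$ after conditioning. The chain rule then gives
$$\mathbb D(P_{\mathbf S|\mathbf XK}\|G^{\otimes n})\le\kappa n/2,\qquad I(K;V|\mathbf S)\le\mathbb D(P_{V|\mathbf{SX}K}\|P^0_{V|\mathbf S})\le\kappa n/2.$$
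Hence $I(K;\mathbf S)\ge I(K;V)-\kappa n/2$. Finally, $I(K;V)\ge I(K;\mathbf X)$ by the Markov chain, and $I(K;V)\ge nR+\log\gamma$ by (F5). For large $n$, the triple $(K,\mathbf X,\mathbf S)$ is an $(R,\kappa)$-witness. ∎

**Lemma 2.** *Fix $\tau,c,\kappa\in(0,1)$. There is $\theta_1>0$ such that the following holds for every $R>0$ and $n$ large enough. Let $Q_1,\dots,Q_N$, with $N\ge\exp(e^{nR})$, have outputs through $W^{\otimes n}$ pairwise at variational distance at least $c$. Let $M$ be uniform on $\{1,\dots,N\}$, and let $\mathbf S\sim Q_MG^{\otimes n}$. If $I(M;\mathbf S)\le\theta_1n$, then $\bar Q\triangleq\frac1N\sum_mQ_m$ has an $(R,\kappa)$-witness.*

*Proof.* Let $C_\kappa$ be the constant of Lemma 4 in Appendix B. Fix an integer $t\ge1$ with $C_\kappa\log|\mathcal S|/t\le\kappa/4$. We choose $\theta_1$ at the end.

Let $\pi$ be the distribution of $(\mathbf X,\mathbf S,\mathbf Y)$ obtained by passing $\bar Q$ through $G^{\otimes n}$ and then $G'^{\otimes n}$. Write $P_m=Q_mG^{\otimes n}$. At least half of the indices satisfy $\mathbb D(P_m\|\pi_{\mathbf S})\le2\theta_1n$, and we keep only those. Define
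$$\log\Lambda=\frac{2(2\theta_1n+1)}c,\qquad f_m=\frac{P_m}{\pi_{\mathbf S}}\mathbf 1\Big\{\frac{P_m}{\pi_{\mathbf S}}\le\Lambda\Big\}.$$
By (F3), the truncation removes mass at most $c/2$. For $m\ne m'$, the function $h=f_m-f_{m'}$ therefore satisfies
$$|h|\le\Lambda,\qquad\mathbb E_\pi\big|\mathbb E_\pi[h(\mathbf S)|\mathbf Y]\big|\ge c.\tag{15}$$

*Step 1: a random walk retains information.* Consider the stationary chain $\mathbf S_0,\mathbf Y_0,\mathbf S_1,\dots,\mathbf Y_{t-1},\mathbf S_t$ that alternates between $\pi_{\mathbf Y|\mathbf S}$ and $\pi_{\mathbf S|\mathbf Y}$. Let $A$ be the transition operator from $\mathbf S_0$ to $\mathbf S_1$ on $L^2(\pi_{\mathbf S})$. It is self-adjoint and positive semidefinite, and $\langle h,Ah\rangle\ge c^2$ by (15). Jensen's inequality for the spectral measure of $h$ gives
$$\langle h,A^th\rangle\ge\frac{\langle h,Ah\rangle^t}{\|h\|^{2t-2}}\ge\Lambda^2\omega,\qquad\omega\triangleq(c/\Lambda)^{2t}.\tag{16}$$
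Define $\zeta\triangleq\log(2/\omega)=8t\theta_1n/c+O(1)$ and $\mathcal E\triangleq\{i(\mathbf S_0;\mathbf S_t)>nR-4\zeta\}$. We claim that $\mathbb P(\mathcal E)>e^{-\zeta}=\omega/2$.

Suppose not. The operator $A^t$ has the symmetric kernel $e^{i(\mathbf s;\mathbf s')}$ with respect to $\pi_{\mathbf S}$. Let $A'$ be obtained by setting this kernel to zero on $\mathcal E$. Then $A'$ is self-adjoint, its operator norm is at most one, and its squared Hilbert–Schmidt norm is at most $e^{nR-4\zeta}$. By (15) and (16), $\langle h,A'h\rangle\ge\Lambda^2\omega/2$.

Let $\Pi$ project onto the eigenvectors of $A'$ with eigenvalue greater than $\omega/4$. Its rank is at most $16e^{nR-4\zeta}/\omega^2=4e^{nR-2\zeta}$, and
$$\|\Pi h\|^2\ge\langle h,A'h\rangle-\frac\omega4\|h\|^2\ge\frac{\Lambda^2\omega}4.$$
The points $\Pi f_m$ thus lie in a ball of radius $\Lambda$ and are $\Lambda\sqrt\omega/2$ apart. Comparing volumes,
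$$\log(N/2)\le4e^{nR-2\zeta}\log\big(1+4/\sqrt\omega\big).$$
Since $\zeta\to\infty$, the right-hand side is $o(e^{nR})$. This contradiction proves the claim.

*Step 2: extracting a witness.* Relabel the chain as $\Xi_0,\dots,\Xi_{2t}$ and set $K=\Xi_0$. Let $P$ be its distribution and $\widetilde P=P(\cdot|\mathcal E)$, so that $\mathbb D(\widetilde P\|P)\le\zeta$. Define
$$D_j=\mathbb D(\widetilde P_{\Xi_j|K}\|P_{\Xi_j}),\quad\alpha_j=\mathbb D(\widetilde P_{\Xi_{j+1}|\Xi_jK}\|P_{\Xi_{j+1}|\Xi_j}),\quad\beta_j=\mathbb D(\widetilde P_{\Xi_j|\Xi_{j+1}K}\|P_{\Xi_j|\Xi_{j+1}}).$$
The chain rule and convexity give
$$D_j+\alpha_j=D_{j+1}+\beta_j,\qquad\sum_j\alpha_j\le\zeta,\qquad D_0\le n\log|\mathcal S|+\zeta.$$
By (F5), $D_{2t}\ge nR-5\zeta$. It follows that $D_j\ge nR-6\zeta$ for all $j$, and that $\sum_j\beta_j\le n\log|\mathcal S|+2\zeta$. Choose an even $j<2t$ with $\beta_j\le(n\log|\mathcal S|+2\zeta)/t$.

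Under $\widetilde P$, set $\mathbf S=\Xi_j$ and $\mathbf Y=\Xi_{j+1}$. Given $(K,\mathbf S,\mathbf Y)$, draw $\mathbf X$ from $\pi_{\mathbf X|\mathbf S}$. Then
$$\mathbb D(\widetilde P_{\mathbf X}\|\bar Q)\le\zeta,\qquad I(K;\mathbf S)\ge I(K;\mathbf X),\qquad I(K;\mathbf S)\ge D_j-\zeta\ge nR-7\zeta.$$
Because $\pi_{\mathbf X|\mathbf{SY}}=\pi_{\mathbf X|\mathbf S}$, we also have
$$\mathbb D(\widetilde P_{\mathbf Y|\mathbf{SX}K}\|\pi_{\mathbf Y|\mathbf{SX}})=\alpha_j,\qquad\mathbb D(\widetilde P_{\mathbf S|\mathbf{YX}K}\|\pi_{\mathbf S|\mathbf{YX}})\le\mathbb D(\widetilde P_{\mathbf{XS}|\mathbf YK}\|\pi_{\mathbf{XS}|\mathbf Y})=\beta_j.$$
Applying Lemma 4 for each value of $(\mathbf X,K)$ and averaging,
$$\mathbb D(\widetilde P_{\mathbf S|\mathbf XK}\|G^{\otimes n})\le\frac{\kappa n}2+C_\kappa(\alpha_j+\beta_j)\le\frac{3\kappa n}4+3C_\kappa\zeta.$$
Choosing $\theta_1$ so that $(3C_\kappa+7)\zeta\le\kappa n/4$ for large $n$ makes $(K,\mathbf X,\mathbf S)$ an $(R,\kappa)$-witness. ∎

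*Proof of Theorem 4.* Choose $\tau$ and $\kappa<R$ with $\tau+\sqrt\kappa\le1/2$ and $2\kappa+\psi(\tau+\sqrt\kappa)\le\eta$. Take $\theta_1$ from Lemma 2, and choose $\theta\in(0,1/2)$ with $\psi(\theta)\le\theta_1$. We first show that some $Q\in\mathcal Q$ has an $(R-\kappa,\kappa)$-witness.

Suppose that none of the separated members has one, and apply Lemma 1 with rate $R-\kappa$. By the pigeonhole principle, a subfamily whose size has logarithm at least
$$e^{nR}-n^Ce^{n(R-\kappa)}\ge e^{n(R-\kappa)}$$
shares the same approximating member of $\mathcal F$. Let $M$ be uniform on this subfamily. Then $\mathbf S\sim Q_MG^{\otimes n}$ can be coupled, with an expected fraction at most $\theta$ of differences, to a sequence $\mathbf S^\circ$ independent of $M$. By (F1),
$$I(M;\mathbf S)\le H(\mathbf S|\mathbf S^\circ)\le\theta_1n.$$
Lemma 2 now gives a witness for the average of the subfamily, which belongs to $\mathcal Q$.

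Let $(K,\mathbf X,\mathbf S)$ be the witness. Given $(K,\mathbf X)$, use (F2) to couple $\mathbf S$ with an exact output of $G^{\otimes n}$. Pass this output through $G'^{\otimes n}$ to obtain $\mathbf Y$. Then $K-\mathbf X-\mathbf Y$ is a Markov chain with channel $W^{\otimes n}$, and $\mathbf S$ and $\mathbf Y$ differ in an expected fraction at most $\sqrt\kappa+\tau$ of their coordinates. By (F1), $I(K;\mathbf Y)\ge I(K;\mathbf S)-n\psi(\tau+\sqrt\kappa)$, and (3) follows. ∎

### C. Converse

Stealth constrains each encoder as a whole, so it need not survive the change of measure in (3). In a step resembling the converse of [9], we first expurgate the codewords that the adversary detects most easily.

**Theorem 5.** *Let $R>0$ and $\epsilon+\delta'<1$, and let $\Lambda_n\ge1$ satisfy $\log\Lambda_n=o(n)$. Suppose that, for infinitely many $n$, there is an $\epsilon$-reliable code with $N\ge\exp(e^{nR})$ such that*
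$$\widehat P^Z_m(\mathcal A_m^c)\le\delta'\ \text{ for all }m,\qquad\mathcal A_m\triangleq\big\{\mathbf z:\widehat P^Z_m(\mathbf z)\le\Lambda_nQ_0^{\otimes n}(\mathbf z)\big\}.\tag{17}$$
*Then $R\le C^*$.*

*Proof. Step 1: expurgation.* Choose $\gamma\in(0,1)$ with $s\triangleq1-\delta'/(1-\gamma)>\epsilon$. Let
$$\mathcal T_m=\{\mathbf x:W_Z^{\otimes n}(\mathcal A_m|\mathbf x)\ge\gamma\},\qquad Q_m=E_m(\cdot|\mathcal T_m).$$
By (17) and Markov's inequality, $E_m(\mathcal T_m)\ge s$, so $Q_m\le E_m/s$. By (1), $\sum_{\mathbf y}\min\{\widehat P^Y_m(\mathbf y),\widehat P^Y_{m'}(\mathbf y)\}\le\epsilon$ for $m\ne m'$. The outputs $Q_mW_Y^{\otimes n}$ are therefore pairwise at distance at least $c\triangleq1-\epsilon/s>0$.

Let $\mathcal Q$ be the set of distributions $Q$ for which some kernel $\widetilde W$ from $\mathcal X^n$ to $\mathcal Z^n$ satisfies
$$\mathbb D\big(\widetilde W(\cdot|\mathbf x)\,\|\,W_Z^{\otimes n}(\cdot|\mathbf x)\big)\le\log\frac1\gamma\ \text{ on }\operatorname{supp}Q,\qquad Q\widetilde W\le\frac{\Lambda_n}{s\gamma}\,Q_0^{\otimes n}.\tag{18}$$
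Each $Q_m$ belongs to $\mathcal Q$, with $\widetilde W(\cdot|\mathbf x)$ equal to $W_Z^{\otimes n}(\cdot|\mathbf x)$ conditioned on $\mathcal A_m$. The set $\mathcal Q$ is convex. For a mixture, average the kernels with the posterior weights given $\mathbf x$ and use the convexity of relative entropy.

*Step 2: common randomness that remains stealthy.* Fix $\eta\in(0,1/4)$, and apply Theorem 4 to $\mathcal Q$ and $W_Y$. Given $(K,\mathbf X)$, generate $\mathbf Z$ through $W_Z^{\otimes n}$, independently of $\mathbf Y$. By (3), (18), and data processing,
$$\mathbb D(P_{\mathbf X}\widetilde W\|Q_0^{\otimes n})\le\eta n+\log\frac{\Lambda_n}{s\gamma}.$$
Apply (F2) to this bound and, for each $\mathbf x$, to the first bound in (18). For large $n$, the triangle inequality yields
$$\bar d(P_{\mathbf Z},Q_0^{\otimes n})\le\sqrt\eta.\tag{19}$$
Since $I(K;\mathbf Z)\le I(K;\mathbf X)$, (3) also gives
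$$I(K;\mathbf Y)\ge n(R-\eta),\qquad I(K;\mathbf Y)-I(K;\mathbf Z)\ge-\eta n.\tag{20}$$

*Step 3: single-letterization.* Let $J$ be uniform on $\{1,\dots,n\}$ and independent of all else. Set $U=(K,Y_1^{J-1},Z_{J+1}^n,J)$ and $(X,Y,Z)=(X_J,Y_J,Z_J)$. Then $U-X-YZ$ is a Markov chain with the given channels, and $I(K;\mathbf Y)\le nI(U;Y)$.

By (19) and (F1), we have $\mathbb V(P_Z,Q_0)\le\sqrt\eta$ and $H(\mathbf Z)\ge nH(Z)-2n\psi(\sqrt\eta)$. Telescoping $H(Y_1^i,Z_{i+1}^n|K)$ over $i$ gives
$$H(\mathbf Y|K)-H(\mathbf Z|K)=n\big(H(Y|U)-H(Z|U)\big).$$
Combining these relations with $H(\mathbf Y)\le nH(Y)$ and (20), we obtain
$$I(U;Y)\ge R-\eta,\qquad I(U;Y)-I(U;Z)\ge-\eta-2\psi(\sqrt\eta).$$
The support lemma reduces $U$ to $|\mathcal X|+1$ values while preserving $P_X$, $H(Y|U)$, and $H(Z|U)$. Letting $\eta\to0$ and using compactness yields an admissible distribution with $I(U;Y)\ge R$. ∎

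## IV. Stealthy identification with specific metrics

### A. Stealth in relative entropy

*Achievability of Theorem 1.* Take the code of Theorem 3, and let $q$ be the smallest positive value of $Q_0$. With $v=2n^{-2}$, continuity of entropy gives
$$\mathbb D(\widehat P^Z_m\|Q_0^{\otimes n})\le\mathbb H_b(v)+vn\log|\mathcal Z|+2vn\log(1/q)\longrightarrow0.\qquad∎$$

*Converse of Theorem 1.* Set $\log\Lambda_n=\sqrt{n(\delta+1)}$. By (F3), the probability in (17) is at most $\sqrt{(\delta+1)/n}$, so Theorem 5 gives (2). The same argument applies if $\delta$ grows as $o(n)$.

Now suppose that no distribution is strictly admissible and that $P_0$ has full support. Write $Q_Y=P_0W_Y$. For any $P$ on $\mathcal X$ and small $\theta>0$, decompose $P_0=\theta P+(1-\theta)P'$, and let $U$ indicate the component. Then $I(U;Y)=\theta\,\mathbb D(PW_Y\|Q_Y)+O(\theta^2)$, and similarly for $Z$. Hence
$$\mathbb D(PW_Y\|Q_Y)\le\mathbb D(PW_Z\|Q_0)\qquad\text{for all }P.$$
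For an arbitrary input on $\mathcal X^n$, telescoping with $U_i=(Y_1^{i-1},Z_{i+1}^n)$ gives
$$\mathbb D(P_{\mathbf Y}\|Q_Y^{\otimes n})-\mathbb D(P_{\mathbf Z}\|Q_0^{\otimes n})=\sum_{i=1}^n\Big(\mathbb D(P_{Y_i|U_i}\|Q_Y)-\mathbb D(P_{Z_i|U_i}\|Q_0)\Big)\le0.$$
By Pinsker's inequality, any two outputs $\widehat P^Y_m$ are within distance $\sqrt{2\delta}$, whereas (1) requires distance at least $1-\epsilon$. When $\epsilon+\sqrt{2\delta}<1$, the code therefore has a single message. ∎

### B. Stealth in variational distance

*Achievability of Theorem 2.* The rate $C^*$ follows from Theorem 3. Suppose that $\epsilon+\delta>1$ and $C_Y>0$. Take an ordinary identification code of any rate below $C_Y$ with vanishing errors [3]. Replace each $E_m$ by $\delta E_m+(1-\delta)P_0^{\otimes n}$, and keep the decision sets. The adversary's output is then within distance $\delta$ of $Q_0^{\otimes n}$. The left-hand side of (1) becomes $1-\delta+o(1)$, which is less than $\epsilon$ for large $n$. ∎

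*Converse of Theorem 2.* Set $\Lambda_n=n$. Since $Q_0^{\otimes n}(\mathcal A_m^c)\le1/n$, we have $\widehat P^Z_m(\mathcal A_m^c)\le\delta+1/n$. If $\epsilon+\delta<1$, Theorem 5 gives the bound $C^*$. For any $\delta$, Theorem 4 applied to the set of all input distributions, with $c=1-\epsilon$, gives the bound $C_Y$, because $I(K;\mathbf Y)\le nC_Y$. ∎

## V. Conclusion

We have determined the identification capacity under effective secrecy for every discrete memoryless wiretap channel that supports stealthy transmission at a positive rate. The converse shows that, at first order, an identification code can do no better than convey common randomness that the receiver learns at least as well as the adversary.

Our results do not settle every exact tie. With relative entropy and vanishing $\epsilon$ and $\delta$, the capacity remains undetermined only when three conditions hold together: $C^*>0$, every admissible distribution has $I(U;Y)=I(U;Z)$, and no full-support input induces $Q_0$. In that case we prove only the upper bound $C^*$. We have also not treated the boundary $\epsilon+\delta=1$ in Theorem 2, and our converse gives no useful second-order term.

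## Appendix A. A short description of the diffusion

**Lemma 3.** *For fixed $a$, $T$, and $|\mathcal S|$, there is a family $\mathcal G$ of distributions on $\mathbb R^d$, with $\log|\mathcal G|\le n^{O(1)}$, such that for all $Q$, $k$, and $t\in(0,T]$, the density $\rho_t^k$ of Lemma 1 is within $\mathsf W_2$-distance $\sqrt n$ of a member of $\mathcal G$.*

*Proof.* By (4), the drift in (6) is $(1/\lambda)$-Lipschitz. Let $\widehat B$ be the piecewise linear interpolation of $B$ on $r$ equal subintervals of $[0,t]$. Let $\widehat V$ solve (6) with $\widehat B$ in place of $B$ and the same initial value $\xi(k)+\Gamma$. Grönwall's inequality, applied to $(V-\sqrt2B)-(\widehat V-\sqrt2\widehat B)$, gives
$$|V_t-\widehat V_t|\le\frac{\sqrt2}\lambda e^{T/\lambda}\int_0^t|B_s-\widehat B_s|\,ds.$$
Since $\mathbb E|B_s-\widehat B_s|^2\le dT/r$, a constant $r$ ensures that $\mathbb E|V_t-\widehat V_t|^2\le n/9$.

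The vector $\widehat V_t$ is a function $\Psi$ of $(r+1)d$ independent standard Gaussian variables, namely $\Gamma$ and the normalized increments of $B$. By Grönwall's inequality again, $\Psi$ is Lipschitz with constant $C_T=e^{T/\lambda}(1+\sqrt{2T})$. Its Jacobian has rank at most $d$, so its Hermite components $\Psi_j$ satisfy
$$\sum_{j\ge1}j\,\mathbb E|\Psi_j|^2=\mathbb E\|D\Psi\|_{\mathrm{HS}}^2\le C_T^2d.$$
Truncating at a large enough constant degree $\ell$ therefore has mean square error at most $n/9$.

The truncation lies in the Hilbert space of $\mathbb R^d$-valued polynomials of degree at most $\ell$ in these variables. This space has dimension at most $d((r+1)d+1)^\ell=n^{O(1)}$. Next,
$$V_t=\Big(e^{-t}\xi(k)+\int_0^te^{s-t}\bar\xi(V_s)\,ds\Big)+\Big(e^{-t}\Gamma+\sqrt2\int_0^te^{s-t}dB_s\Big).$$
The first term has norm at most $a\sqrt n$, and the second is a standard Gaussian vector. The truncation thus lies in the ball of radius $a\sqrt n+\sqrt d+\sqrt n$ of that Hilbert space.

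This ball does not depend on $Q$, $k$, or $t$, and it has a $(\sqrt n/3)$-net of size $\exp(n^{O(1)})$. Let $\mathcal G$ be the set of distributions of the net points. The three $L^2$ errors add up to at most $\sqrt n$. ∎

## Appendix B. A technical lemma

For joint distributions $\nu\ll\mu$ of a pair $(S,Y)$, define
$$\Delta(\nu\|\mu)\triangleq\mathbb D(\nu_{S|Y}\|\mu_{S|Y})+\mathbb D(\nu_{Y|S}\|\mu_{Y|S})=2\mathbb D(\nu\|\mu)-\mathbb D(\nu_S\|\mu_S)-\mathbb D(\nu_Y\|\mu_Y).$$

**Lemma 4.** *Let $\mu_x(s,y)=G(s|x)G'(y|s)$. For every $\kappa>0$, there is a constant $C_\kappa$ such that, for all $n$, all $\mathbf x$, and all $\nu\ll\mu_{\mathbf x}\triangleq\prod_i\mu_{x_i}$,*
$$\mathbb D(\nu\|\mu_{\mathbf x})\le\kappa n/2+C_\kappa\,\Delta(\nu\|\mu_{\mathbf x}).$$

*Proof.* Let $n=1$. If $\Delta(\nu\|\mu_x)=0$, then on the support of $\mu_x$ the ratio $\nu/\mu_x$ is both a function of $s$ alone and a function of $y$ alone. The letter $s=x$ is paired with every possible $y$, so the ratio is constant and $\nu=\mu_x$. By continuity, $\Delta$ is bounded away from zero on the compact set $\{\nu\ll\mu_x:\mathbb D(\nu\|\mu_x)\ge\kappa/2\}$. Since $\mathcal X$ is finite, the claim follows for $n=1$.

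For general $n$, let $\nu_i$ be the conditional distribution of $(S_i,Y_i)$ given $(S_1^{i-1},Y_1^{i-1})$. The chain rule gives $\mathbb D(\nu\|\mu_{\mathbf x})=\sum_i\mathbb E\,\mathbb D(\nu_i\|\mu_{x_i})$. By convexity, the relative entropy of each marginal of $\nu$ is at most the corresponding sum for the marginals of $\nu_i$. Hence $\Delta(\nu\|\mu_{\mathbf x})\ge\sum_i\mathbb E\,\Delta(\nu_i\|\mu_{x_i})$, and it remains to sum the single-letter inequality. ∎

## References

[1] B. A. Bash, D. Goeckel, and D. Towsley, "Limits of reliable communication with low probability of detection on AWGN channels," *IEEE J. Sel. Areas Commun.*, 2013.

[2] J. Hou and G. Kramer, "Effective secrecy: Reliability, confusion and stealth," *Proc. IEEE ISIT*, 2014.

[3] R. Ahlswede and G. Dueck, "Identification via channels," *IEEE Trans. Inf. Theory*, 1989.

[4] R. Ahlswede and Z. Zhang, "New directions in the theory of identification via channels," *IEEE Trans. Inf. Theory*, 1995.

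[5] Q. Zhang and V. Y. F. Tan, "Covert identification over binary-input discrete memoryless channels," *IEEE Trans. Inf. Theory*, 2021.

[6] A. Ibrahim, R. Ferrara, and C. Deppe, "Identification under effective secrecy," *Proc. IEEE ITW*, 2021.

[7] J. Rosenberger, A. Ibrahim, B. A. Bash, C. Deppe, R. Ferrara, and U. Pereg, "Capacity bounds for identification with effective secrecy," arXiv:2306.14792, 2023.

[8] T. S. Han and S. Verdú, "Approximation theory of output statistics," *IEEE Trans. Inf. Theory*, 1993.

[9] M. Tahmasbi and M. R. Bloch, "First- and second-order asymptotics in covert communication," *IEEE Trans. Inf. Theory*, 2019; arXiv:1703.01362.

[10] P. Cuff, "A stronger soft-covering lemma and applications," *Proc. IEEE CNS*, 2015.

[11] R. Ahlswede and I. Csiszár, "Common randomness in information theory and cryptography, Part II: CR capacity," *IEEE Trans. Inf. Theory*, 1998.

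[12] R. Eldan, "Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations," *Geom. Funct. Anal.*, 2018.

[13] T. Austin, "The structure of low-complexity Gibbs measures on product spaces," *Ann. Probab.*, 2019.

[14] A. Durmus, É. Moulines, and M. Pereyra, "Efficient Bayesian computation by proximal Markov chain Monte Carlo: When Langevin meets Moreau," *SIAM J. Imaging Sci.*, 2018.

[15] K. Liu, S. Mohanty, P. Raghavendra, A. Rajaraman, and D. X. Wu, "Locally stationary distributions: A framework for analyzing slow-mixing Markov chains," *Proc. IEEE FOCS*, 2024.

[16] S. Arora, B. Barak, and D. Steurer, "Subexponential algorithms for unique games and related problems," *J. ACM*, 2015.

[17] H. Tyagi and S. Watanabe, "Strong converse using change of measure arguments," *IEEE Trans. Inf. Theory*, 2020.

[18] K. Marton, "A simple proof of the blowing-up lemma," *IEEE Trans. Inf. Theory*, 1986.

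[19] P. Cuff, "Distributed channel synthesis," *IEEE Trans. Inf. Theory*, 2013.

[20] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed., Cambridge Univ. Press, 2011.

[21] R. Ahlswede and G. Dueck, "Identification in the presence of feedback: A discovery of new capacity formulas," *IEEE Trans. Inf. Theory*, 1989.

[22] L. Ambrosio, N. Gigli, and G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.

[23] J.-B. Bardet, N. Gozlan, F. Malrieu, and P.-A. Zitt, "Functional inequalities for Gaussian convolutions of compactly supported measures: Explicit bounds and dimension dependence," *Bernoulli*, 2018.
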